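\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Commitment Against Front-Running Without Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the main result of Canidio and Danos: a
commit-reveal protocol stops front-running exactly when the attacker's best
guess does not earn more than it costs to commit. The original argument obtains
an equilibrium from Nash's theorem. We construct one by sorting the states of
the world and locating a zero of a piecewise linear function of one variable.
In it, the honest user follows a cutoff rule and the attacker uses a single
guess. We also make precise which part of the result holds in some equilibrium
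and which part in all. When guessing is easy, our equilibrium may involve
non-credible threats off the equilibrium path, and we show that finding one
without them is PPAD-hard.\\
\textbf{Keywords}: Front running, commit-reveal, Nash equilibrium, cutoff
strategies
\end{abstract}

\section{Introduction}

A blockchain transaction can be read before it is executed, and whoever reads it
can pay to act first. A commit-reveal protocol counters this by accepting only
messages whose hash was posted in an earlier block. An attacker must then choose
his message, and pay a fee for it, before he learns what his victim is doing.
\citet[Proposition~2]{CD} show that the outcome turns on whether the discounted
value of his best guess exceeds this fee.

To see where the difficulty lies, think of a user who has found an unclaimed
reward. If guessing does not pay, she claims it and nobody interferes. If
guessing pays, she may give up the smaller rewards, which no longer justify the
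risk. This changes what her commitment tells the attacker, who may switch to
another guess, which in turn changes the rewards she gives up. Canidio and Danos
close this circle with Nash's existence theorem, and hence with a fixed-point
theorem.

In this paper we avoid the circle. The risk of attack that the user tolerates
increases with the value of her transaction, whatever the attacker has guessed.
We can therefore admit her transactions from the most valuable downward, and
stop as soon as some guess breaks even. The stopping point yields an
equilibrium. The entire proof, given in Section~\ref{sec:proof}, uses two payoff
formulas and the intermediate value theorem. Section~\ref{sec:discussion}
examines the scope of the statement and is not needed for the proof.

\paragraph{Prior work}

The model and the threshold are due to \citet{CD}, whose protocol builds on the
submarine commitments of \citet{BDTJ}. Theirs is the only earlier proof we know.
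It consists of a lemma excluding copied and abandoned commitments, a backward
induction that values a guess, and an appeal to \citet{Nash}. The first two
steps are already short, and we keep their substance in our payoff formulas. Our
simplification is the removal of the third, which is the only non-elementary
one.

Letting each player randomize so as to leave the other indifferent is the
standard device of inspection and auditing games \citep{GRW,AvSZ}. Sweeping
through alternatives in order of value is also familiar, for example from the
ORIGAMI algorithm for security games \citep{Kiek}. Other equilibrium analyses of
front-running, such as \citet{GH} and \citet{CZLE}, concern different
mechanisms.

\section{The problem: attacking a committed message}

We recall the model. A state $s$ is drawn from a finite set $S$ with probability
$p(s)>0$, and is seen only by the honest user $A$. In each state she has one
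message that she may want executed. It belongs to a finite set $\Sigma$,
identifies $s$, and is worth $P_A(s)$ to her. If the attacker $B$ gets a message
$m\in\Sigma$ executed ahead of it, he receives $b(m,s)$ and she receives
nothing.\footnote{In the original notation,
$b(m,s)=\tilde P_B(m,\sigma_A(s),s)$. As in the original game tree, $B$ earns
nothing when $A$ is silent. Commitments are treated as perfectly hiding and
binding.} A regular message costs $c>0$ and a fast one costs $f>c$. The timing
is as follows.
\begin{enumerate}
\item $A$ pays $c$ to commit her message, or stays out. If she stays out, both
players get zero.
\item $B$ sees that she has committed. He abstains, or pays $c$ to commit a
\emph{guess} $m\in\Sigma$, or pays $c$ to copy her commitment. A copy is tied to
her address, so he cannot open it. $A$ does not see his choice.
\item $A$ may pay $c$ to reveal. If she does, $B$ learns $s$ and, if he holds a
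guess, may \emph{attack} by revealing it at cost $f$. An attack succeeds with
probability $q$. Unless there is a successful attack, a message revealed by $A$
is executed. Any other message from $B$ costs him a fee and has no effect.
\end{enumerate}
Payoffs in the third stage are discounted by $\beta\in(0,1]$. An equilibrium is
a Nash equilibrium, possibly in mixed strategies.

Let $\kappa=c+c/\beta$ and $T=\{s:P_A(s)>\kappa\}$. Following Canidio and Danos,
we assume that no $P_A(s)$ lies in $[c,\kappa]$, so that $T$ is also the set of
states with $P_A(s)\ge c$. Their measure of the value of guessing is
\[
\pi=\max_{m\in\Sigma}E\big[\max\{q\,b(m,s)-f,\,0\}\,\big|\,s\in T\big],
\]
which presupposes that $T$ is non-empty. They call guessing \emph{hard} if
$\pi\le c/\beta$ and \emph{easy} otherwise.

\section{Finding the equilibrium via a cutoff}\label{sec:proof}

Say that $A$ \emph{enters} if she commits and reveals, and let $r(s)$ be the
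probability that $B$ attacks if she enters in state $s$. Entering pays her
\begin{equation}\label{eq:A}
\beta\big[(1-q\,r(s))P_A(s)-\kappa\big],
\end{equation}
which is negative outside $T$. Committing without revealing pays $-c$, which is
worse than staying out. Every best response of hers is therefore described by
entry probabilities $x\in[0,1]^S$. We write $\one_E$ for the strategy of
entering exactly on the set $E$.

Against $x$, guessing $m$ pays $B$ at most
\begin{equation}\label{eq:B}
W_m(x)=\sum_{s}p(s)\,x(s)\big(\beta\max\{q\,b(m,s)-f,\,0\}-c\big).
\end{equation}
He attains this bound if, in the states with $x(s)>0$, he attacks exactly when
$q\,b(m,s)>f$. Abstaining pays zero and copying pays no more. His best payoff is
thus $\max\{0,V(x)\}$, where $V(x)=\max_m W_m(x)$. Note that
$V(\one_T)=p(T)(\beta\pi-c)$.

\subsection{Equilibrium}

\paragraph{The threshold.}
Call an equilibrium \emph{attack-free} if $r=0$ on $T$. In such an equilibrium
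\eqref{eq:A} forces $x=\one_T$, and $B$ earns at most zero, so $V(\one_T)\le0$.
Conversely, if $V(\one_T)\le0$, then $\one_T$ and abstention are best responses
to each other. Hence an attack-free equilibrium exists if and only if
$\pi\le c/\beta$.

In any other equilibrium, $B$ responds to a commitment by paying $c$ with
positive probability. If $x\neq0$, his expected cost is then positive. Since he
can secure zero, he must attack successfully with positive probability.

\paragraph{The cutoff.}
It remains to find an equilibrium when $V(\one_T)>0$. Let
$U=\{s:(1-q)P_A(s)>\kappa\}\subseteq T$ be the set of states in which $A$ enters
even if an attack is certain. We choose a strategy $x$, a guess $m$ and a
probability $\lambda$.
\begin{itemize}
\item If $V(\one_U)\ge0$, take $x=\one_U$, any $m$ with $W_m(x)=V(x)$, and
$\lambda=1$.
\item If $V(\one_U)<0$, raise $x$ continuously from $\one_U$ to $\one_T$, one
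coordinate at a time, in decreasing order of $P_A$. Since $V$ is continuous,
there is a first point at which $V(x)=0$. Stop there, let $k$ be the last
coordinate raised, and take $m$ with $W_m(x)=0$. Raising $x(k)$ brought $W_m$ up
from a negative value, so $q\,b(m,k)>f$ by \eqref{eq:B}. Because
$k\in T\setminus U$, we can take $\lambda\in(0,1]$ with
$(1-q\lambda)P_A(k)=\kappa$.
\end{itemize}
By the definition of $U$ in the first case, and by the order of the states in
the second,
\begin{equation}\label{eq:cutoff}
(1-q\lambda)P_A(s)\ge\kappa\ \text{ if }x(s)>0,
\qquad
(1-q\lambda)P_A(s)\le\kappa\ \text{ if }x(s)<1.
\end{equation}

Let $B$ guess $m$ with probability $\lambda$ and abstain otherwise. Having
guessed, he attacks in state $s$ exactly when $q\,b(m,s)>f$ or $x(s)=0$. Against
$x$ this pays $\lambda V(x)=\max\{0,V(x)\}$, so it is a best response. It also
gives $r(s)\le\lambda$ in every state, with equality whenever $x(s)<1$, because
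then $x(s)=0$ or $s=k$. By \eqref{eq:A} and \eqref{eq:cutoff}, entering pays at
least zero where $x(s)>0$ and at most zero where $x(s)<1$. So $x$ is a best
response too.

We have proved the result of Canidio and Danos, together with the existence
claim that accompanies it.

\begin{proposition}[Equilibrium]\label{prop:main}
An equilibrium exists. Moreover:
\begin{enumerate}
\item[(a)] If $\pi\le c/\beta$, there is an equilibrium without front-running:
$A$ enters exactly on $T$ and $B$ abstains.
\item[(b)] If $\pi>c/\beta$, then in every equilibrium $r(s)>0$ for some
$s\in T$. Unless $A$ stays out in all states, she is successfully front-run with
positive probability.
\end{enumerate}
\end{proposition}

\section{Discussion}\label{sec:discussion}

\subsection{Some equilibrium vs every equilibrium}

The original proposition says what happens ``in equilibrium'' without a
quantifier, and does not mention that $A$ may stay out altogether. Two examples
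show that the qualifications in (a) and (b) cannot be dropped, even if players
must act optimally off the equilibrium path. In both, $c=\beta=1$, $f=2$ and
$q=1/2$, so $\kappa=2$. We take $b$ to be the same for all guesses.

\paragraph{Attacks when guessing is hard.}
With probability $1/4$ we have $(P_A,b)=(6,8)$, and with probability $3/4$ we
have $(P_A,b)=(3,5)$. Then $\pi=\frac14\cdot2+\frac34\cdot\frac12=\frac78<1$.
Suppose that $B$ always guesses and then attacks, which at the reveal stage is
strictly optimal in both states. Entering pays $1$ in the first state and $-1/2$
in the second, so $A$ enters only in the first. Given her commitment, guessing
then pays $2-1>0$. This is an equilibrium with front-running, so (a) does not
extend to all equilibria.

\paragraph{No attacks when guessing is easy.}
There is one state, with $(P_A,b)=(3,8)$, so $\pi=2>1$. If $A$ entered with
positive probability, $B$ would guess and attack for sure, and entering would
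pay $-1/2$. She therefore stays out in every equilibrium, and there is nothing
to front-run.

\medskip
Both examples rest on $A$ being deterred. If $U$ is non-empty, she enters there,
and the exception in (b) does not arise. If $U=T$ and $\pi<c/\beta$, then
$x=\one_T$ and $V(x)<0$ in every equilibrium, so all equilibria are attack-free.

\subsection{Credible threats}

Call an equilibrium \emph{credible} if $B$'s decision to attack is optimal for
every guess he may hold and every state he may learn, including states in which
$A$ never enters. Part (a) holds with this requirement, since we may let $B$
decide optimally after the guesses he never makes. Part (b) covers all
equilibria, and so it holds under any refinement.

The cutoff equilibrium, however, need not be credible: in a state with $x(s)=0$,
$B$ may threaten an attack that would lose money. A credible equilibrium still
exists, by the original argument. Restrict $A$ to entering or staying out, and
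require $B$ to attack exactly when $q\,b(m,s)>f$. Every finite game has a mixed
equilibrium \citep{Nash}, and by the discussion of \eqref{eq:A} and \eqref{eq:B}
the excluded strategies offer no profitable deviation.

There is a reason why this last step has no equally direct replacement. The
cutoff equilibrium can be computed in polynomial time, whereas credible
equilibria can encode the equilibria of an arbitrary win-lose game. To see this,
let $R,C\in\{0,1\}^{n\times n}$ be the payoffs of a row player and a column
player, and fix a rational $\varepsilon\in(0,1]$. A cell in which both get $1$,
or a row of ones in $R$, yields a pure equilibrium at once, so suppose there is
neither. Set $L_{sm}=1-R_{sm}$ and $G=C+\varepsilon L$. Then $G$ and $L$ have
the same zero entries, and each row of $G$ has an entry of at least
$\varepsilon$. Extend both matrices by a row and a column of zeros, indexed by
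$0$.

Take $S=\Sigma=\{0,\dots,n\}$ with the uniform prior, $c=\beta=q=1$ and $f=2$.
With $t=1/(n+2)$ and $K=(n+2)/\varepsilon$, let $P_A(s)=2/(1-t)$ in all states
and $b(m,s)=2L_{sm}+KG_{sm}$. Then \eqref{eq:A} has the sign of $t-r(s)$, and
\[
(n+1)\,W_m(x)=K\,(x^{\top}G)_m-\sum_s x(s).
\]
In particular $T=S$ and guessing is easy. Consider a credible equilibrium, and
let $y_m$ be the probability of guess $m$. Credibility gives $r(s)=(Ly)_s$, and
so $x(0)=1$.

If $V(x)$ were positive, $B$ would guess for sure, and some optimal $m$ would
have $y_m\ge1/(n+1)>t$. Then $A$ would stay out wherever $G_{sm}>0$, giving
$W_m(x)\le0$, a contradiction. So $V(x)\le0$. For each $s\ge1$ this implies
$K\varepsilon\,x(s)\le n+1$, hence $x(s)<1$. Therefore $(Ly)_s\ge t$ for all
$s\ge1$, with equality where $x(s)>0$.

It follows that $y_m>0$ for some $m\ge1$. Each such $m$ has $W_m(x)=0$, so it
maximizes $(x^{\top}G)_m$, and this maximum is positive because $x(0)=1$. The
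restrictions of $x$ and $y$ to $\{1,\dots,n\}$ are thus non-zero. Rescaled to
probability vectors, they are best responses to each other in the game
$(R,C+\varepsilon L)$. In $(R,C)$, therefore, no deviation from them gains more
than $\varepsilon$.

For some constant $d>0$, finding such an approximate equilibrium of a win-lose
game with $\varepsilon=n^{-d}$ is PPAD-hard \citep{CTV,LS}. This gives the
following.

\begin{proposition}[Credible equilibria]\label{prop:hard}
Computing a credible equilibrium when guessing is easy is PPAD-hard.
\end{proposition}

\section{Conclusion}

We end with the limits of the argument. The threshold and the existence of a
Nash equilibrium need no fixed-point theorem, and the statements about hard and
easy guessing also hold for credible equilibria. We have not simplified the
proof that a \emph{credible} equilibrium exists when guessing is easy. By
Proposition~\ref{prop:hard}, no polynomial-time construction finds one unless
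every problem in PPAD can be solved in polynomial time.

We have also kept the original assumptions of one attacker, one guess, and an
honest user who does not choose her message to mislead. Whether a cutoff
suffices with several competing attackers is a question we leave open.

\end{document}
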